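\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\allowdisplaybreaks

\begin{document}
\title{On the Optimality of Subcubes for Non-Interactive Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the densities at which subcubes are optimal for the non-interactive simulation of binary random variables. If two sets in the hypercube have densities $a,b\ge1/16$, then $\rho$-correlated strings land in them with probability at most $(ab)^{1-\frac12\log_2(1+\rho)}$. It follows that subcubes of density $2^{-k}$ maximize this probability for every $\rho\in[0,1]$ if and only if $k\le4$. Yu and Tan had proved the case $k=2$. The main tool is a sharp level-1 inequality, which also settles the minimum average distance problem at density $1/16$, a case left open by Fang and Huang. For the minimum probability at density $1/4$, we prove a conjecture of Yu and Tan when $\rho\le1/10$ and disprove it when $\rho$ is close to $1$.
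\end{abstract}

\section{Introduction}

Let $(\bX,\bY)$ consist of $n$ independent pairs of uniform signs, each pair having correlation $\rho\in[0,1]$. Two parties produce signs $U,V$ such that $U-\bX-\bY-V$ is a Markov chain, $\mathbb P(U=1)=a$ and $\mathbb P(V=1)=b$. The \emph{non-interactive simulation (NIS) problem} asks for the range of
\[
q:=\mathbb P(U=V=1).
\]
Write $\overline\Theta(a,b)$ and $\underline\Theta(a,b)$ for the supremum and infimum of $q$ over all $n$ and all strategies. For $a=b=2^{-k}$, a common subcube of codimension $k$ gives $q=(\frac{1+\rho}4)^k$, and two antipodal subcubes give $q=(\frac{1-\rho}4)^k$. This paper studies when these strategies are optimal.

\subsection{Earlier Work on the NIS Problem}

Witsenhausen \cite{Wit} showed that both strategies are optimal for $k=1$. Hypercontractivity gives bounds at all densities \cite{MORSS,KA}, and Hamming balls beat subcubes when $k$ is large \cite{OD}. Yu and Tan \cite{YT} answered a question of Mossel by proving that $\overline\Theta(\frac14,\frac14)=(\frac{1+\rho}4)^2$. They conjectured that $\underline\Theta(\frac14,\frac14)=(\frac{1-\rho}4)^2$, and this part of Mossel's problem is listed as open in \cite{YTbook}. Their upper bound was improved below density $1/4$ in \cite{YTlp}. To our knowledge, $\overline\Theta(a,a)$ has not been determined for any $0<a<1/4$ and $0<\rho<1$.

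\subsection{Connections to Other Problems}

To first order at $\rho=0$, the NIS problem is the problem of Ahlswede and Katona \cite{AK} of minimizing the average distance of a code of given size. Subcubes solve it at density $1/2$ \cite{AS}, at density $1/4$ \cite{FWY}, and, by a recent theorem of Fang and Huang \cite{FH}, at density $1/8$. They do not solve it at density $1/32$. Fang and Huang expected subcubes to be optimal at the remaining density $1/16$, but left this open. Yu \cite{Yu} improved the general bounds and showed that Hamming balls are asymptotically optimal at all sufficiently small densities.

\subsection{Our Main Contributions}

\begin{enumerate}
\item For $a,b\ge1/16$ we prove $\overline\Theta(a,b)\le(ab)^{1-\frac12\log_2(1+\rho)}$ (Theorem~\ref{thm:main}). In particular, for every $\rho\in[0,1]$,
\[
\overline\Theta\big(\tfrac18,\tfrac18\big)=\Big(\frac{1+\rho}4\Big)^3,\qquad
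\overline\Theta\big(\tfrac1{16},\tfrac1{16}\big)=\Big(\frac{1+\rho}4\Big)^4 .
\]
The corresponding identity fails for every $k\ge5$ when $\rho>0$ is small.
\item Every code $A$ of density at least $1/16$ has average distance at least $\frac12\log_2|A|$, with equality only for subcubes (Corollary~\ref{cor:dist}).
\item The conjecture of Yu and Tan on $\underline\Theta(\frac14,\frac14)$ is true for $\rho\le1/10$ and false for $41/42<\rho<1$ (Theorem~\ref{thm:rev}).
\end{enumerate}

The second result is proved by integrating the Margulis--Russo formula \cite{Russo} along paths of product measures, with a separate path for each coordinate. Our use of monotone paths with Jensen's inequality resembles transport proofs of Brascamp--Lieb inequalities \cite{Barthe}. The first result then follows by an induction on $n$ in the style of Bobkov \cite{Bobkov}, combined with a differential inequality in $\rho$. Differential inequalities in the noise and induction on the dimension also appear in recent proofs of the Courtade--Kumar conjecture \cite{Chen,KS}.

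\subsection{Paper Organization}

Section~\ref{sec:defs} fixes notation. Section~\ref{sec:level1} proves the level-1 inequality, and Section~\ref{sec:nis} proves the bounds for the NIS problem. Section~\ref{sec:conc} lists what remains open.

\section{Definitions and Preliminaries}\label{sec:defs}

\subsection{Fourier Weights and Average Distance}

For $f:\{-1,1\}^n\to\mathbb R$, let $\hat f_S=\E[f(\bX)\prod_{i\in S}X_i]$, and put
\[
W_j(f)=\sum_{|S|=j}\hat f_S^2,\qquad N_\rho(f)=\sum_{j\ge0}\rho^jW_j(f).
\]
A \emph{Boolean function} is the indicator $f=\mathbf 1_A$ of a set $A$. If its mean $a$ is positive, we write
\[
k=\log_2\frac1a,\qquad m_i=\frac{|\hat f_{\{i\}}|}a\in[0,1],\qquad w=w(f)=\sum_im_i^2 .
\]
The average Hamming distance between two independent uniform points of $A$ is $D(A)=(n-w)/2$.

By \cite[Lemma 1]{YT}, rounding $a,b$ down to multiples of $2^{-n}$ and restricting to deterministic strategies changes the extreme values of $q$ at blocklength $n$ by at most $2^{1-n}$. We therefore consider only Boolean $f,g$, for which
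\begin{equation}\label{eq:CS}
q=\sum_S\rho^{|S|}\hat f_S\hat g_S\le\sqrt{N_\rho(f)N_\rho(g)} .
\end{equation}

Throughout, $\lambda=1/\ln2$ and $\psi$ is the digamma function. Decimal values of closed-form expressions are correct to within one unit in the last place.

\subsection{Pairs of Paths}

A \emph{path} is a $C^1$ function $z:(0,1)\to\mathbb R$ with $z'>0$ and with $z$ and $\ln z'$ integrable. We regard it as a random variable on $(0,1)$, whose differential entropy is $\int_0^1\ln z'$. A \emph{pair} $\zeta=(z^+,z^-)$ consists of two paths with $z^-<0$.

Let $\cE$ denote $\omega$ times the integral over $s\in(0,1)$ along $z^+$, plus $1-\omega$ times the integral along $z^-$. The constant $\omega\in(0,1)$ is fixed below. A pair is \emph{balanced} if $\cE z=0$. For real $\nu\ge1$, define
\[
h=\cE\ln z',\qquad \ell=\cE\ln\cosh z,\qquad
\cJ_\nu(\zeta)=\tfrac12\ln\nu+h-(\nu+1)\ell-(\nu-1)|\cE z| .
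\]

Let $p(z)=e^z/(2\cosh z)$. For $\nu>0$, the \emph{subcube pair} $\zeta_\nu$ is given by $p(z^+(s))=s^{1/\nu}$ and $p(z^-(s))=\frac12s^{1/\nu}$. The derivative $\frac d{ds}(2p)^\nu=\nu(2p)^{\nu-1}z'/\cosh^2z$ equals $2^\nu$ on $z^+$ and $1$ on $z^-$. Hence $\zeta_\nu$ satisfies
\begin{equation}\label{eq:cube}
h-2\ell+(\nu-1)\,\cE\ln(2p)=\omega\nu\ln2-\ln\nu .
\end{equation}

Set $\alpha=4.2$. For $\zeta_\alpha$ we have
\[
2\int z^+=\psi(\alpha)-\psi(1)=1.888555,\qquad
-2\int z^-=\frac1\alpha+\sum_{j\ge1}\frac{2^{-j}}{\alpha+j}=0.405778 .
\]
We define $\omega$ by requiring that $\zeta_\alpha$ be balanced. Then
\[
\omega=0.176861,\qquad k_0:=\frac1{2\omega\ln2}=4.0786,\qquad \ln k_0=1.405756 .
\]
Finally, let
\begin{equation}\label{eq:Jstar}
\cJ_*:=\min_{\nu>0}\Big(\omega\nu\ln2-\tfrac12\ln\nu\Big)=\tfrac12(1-\ln k_0).
\end{equation}
The minimum is attained only at $\nu=k_0$.

\section{Bounds on the Level-1 Weight and the Average Distance}\label{sec:level1}

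We first show that $\cJ_\nu$ can be made at least $\cJ_*$ for every $\nu\ge1$. For large $\nu$ we do this by rescaling two fixed pairs, using the next two lemmas.

\begin{lem}\label{lem:pade}
Let $0<\E Z^2<\infty$. Put $\Lambda(y)=\frac2y\E\ln\cosh(\sqrt yZ)$ for $y>0$, and $\Lambda(0)=\E Z^2$. Let $\chi_0=\Lambda(0)-\Lambda(1)$ and $\chi_1=\Lambda(1)-\E[Z\tanh Z]$. Then for all $y\ge0$,
\begin{align}
\Lambda(y)&\le\Lambda(1)+\frac{1-y}{(1-y)/\chi_0+y/\chi_1},\label{eq:pade}\\
\Lambda(y)&\le\E Z^2-\frac y6\,\E Z^4+\frac{2y^2}{45}\,\E Z^6.\label{eq:taylor}
\end{align}
\end{lem}
\begin{IEEEproof}
We have $\cosh t=\prod_{j\ge0}\big(1+t^2/((j+\frac12)\pi)^2\big)$ and $\frac1y\ln(1+by)=\int_0^b\frac{dr}{1+ry}$. Thus $\Lambda(y)=\int\frac{d\sigma(r)}{1+ry}$ for a positive measure $\sigma$ on $(0,\infty)$. The bound $\frac1{1+ry}\le1-ry+r^2y^2$ gives \eqref{eq:taylor}.

Next, consider
\[
\chi(y):=\frac{\Lambda(y)-\Lambda(1)}{1-y}=\int\frac{r\,d\sigma(r)}{(1+r)(1+ry)} .
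\]
It satisfies $\chi(0)=\chi_0$ and $\chi(1)=-\Lambda'(1)=\chi_1$. The Cauchy--Schwarz inequality gives $2\chi'^2\le\chi\chi''$, so $1/\chi$ is concave. It therefore lies above the line $(1-y)/\chi_0+y/\chi_1$ on $[0,1]$ and below it on $[1,\infty)$. In both cases \eqref{eq:pade} follows.
\end{IEEEproof}

\begin{lem}\label{lem:scale}
Let $\zeta$ be balanced, and let $\Lambda(y)=\frac2y\cE\ln\cosh(\sqrt yz)$. Suppose that $\Lambda\le T$ on $[y_0,y_1]\subset[0,\infty)$, where
\[
T(y)=c_0+\frac{c_1}{1+ry},\qquad c_0,c_1>0,\qquad r\ge2T(0).
\]
Suppose also that $\Omega(y):=\ln T(y)+yT(y)$ is less than $2h-2+\ln k_0$ at $y_0$ and at $y_1$. Then $\cJ_\nu(\sqrt y\,\zeta)>\cJ_*$ whenever $\nu=1/(yT(y))\ge1$ with $y\in[y_0,y_1]$, $y>0$.
\end{lem}
\begin{IEEEproof}
The scaled pair is balanced, so
\[
2\cJ_\nu(\sqrt y\,\zeta)\ge\ln(\nu y)+2h-(\nu+1)yT(y)=2h-1-\Omega(y).
\]
The function $\Omega$ is convex, because
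\[
\Omega''=\frac{c_1r}{(1+ry)^3}\Big[\frac rT\Big(2-\frac{c_1}{(1+ry)T}\Big)-2\Big]\ge0 .
\]
Hence $\Omega<2h-2+\ln k_0$ on the whole interval, and \eqref{eq:Jstar} finishes the proof.
\end{IEEEproof}

\begin{lem}\label{lem:pairs}
For each $\nu\ge1$ there is a pair $\zeta$ with $\cJ_\nu(\zeta)\ge\cJ_*$. The inequality can be made strict unless $\nu=k_0$.
\end{lem}
\begin{IEEEproof}
\emph{Case 1: $1\le\nu\le\alpha$.} Both paths of $\zeta_\nu$ increase pointwise with $\nu$, so $\cE z\le0$ for this pair. Since $\ln(2p)=z-\ln\cosh z$, identity \eqref{eq:cube} gives $\cJ_\nu(\zeta_\nu)=\omega\nu\ln2-\frac12\ln\nu$. Now apply \eqref{eq:Jstar}.

\emph{Case 2: $\alpha\le\nu\le7.41$.} We use $\zeta_\alpha$. Balance and \eqref{eq:cube} give
\[
\ell=-\cE\ln(2p)=\frac1\alpha-\omega\ln2=0.115504,\qquad h=1+\ell-\ln\alpha=-0.319580 .
\]
The function $\nu\mapsto\cJ_\nu(\zeta_\alpha)$ increases up to $\nu=1/(2\ell)$. So Case 1 covers $\alpha\le\nu\le1/(2\ell)$ as well.

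For larger $\nu$ we rescale. On its range, each path has density proportional to $e^{(\alpha-1)z}\cosh^{-\alpha-1}z$. Integration by parts and balance give $\cE[z\tanh z]=1/(\alpha+1)$. Thus $\Lambda(1)=2\ell=0.231009$ and $\chi_1=0.038701$.

It remains to bound $\Lambda(0)$. Since $p(z^+)$ is $\mathrm{Beta}(\alpha,1)$,
\[
\int(z^+)^2=\tfrac14\big[(\psi(\alpha)-\psi(1))^2+\psi'(\alpha)+\psi'(1)\big]=1.37006 .
\]
The variable $|\tanh z^-|=1-s^{1/\alpha}$ has moments $b_j=j!/((\alpha+1)\cdots(\alpha+j))$, and $\sum_{j\ge12}b_j=b_{12}\frac{\alpha+12}{\alpha-1}$. Also
\[
\operatorname{artanh}^2t=\sum_{j\ge1}e_jt^{2j},\qquad e_j=\frac1j\sum_{i=1}^j\frac1{2i-1},
\]
where $e_j<1/3$ for $j\ge6$. Therefore
\[
\int(z^-)^2\le\sum_{j=1}^5e_jb_{2j}+\frac13\sum_{j\ge12}b_j<0.07348+0.00072=0.0742 .
\]
Hence $\Lambda(0)<0.3034$, which gives $1/\chi_0>13.8$. We also have $1/\chi_1>25.8$. By \eqref{eq:pade},
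\[
\Lambda(y)\le T(y):=0.23102+\frac{1-y}{13.8+12y}\qquad(0\le y\le1).
\]
This $T$ has the form required in Lemma~\ref{lem:scale}, with $r=20/23$, and
\[
\Omega(0.53)=-1.2343,\qquad\Omega(1)=-1.2342,\qquad 2h-2+\ln k_0=-1.2334 .
\]
The function $1/(yT(y))$ is below $1/(2\ell)$ at $y=1$ and above $7.41$ at $y=0.53$. Lemma~\ref{lem:scale} completes this case.

\emph{Case 3: $\nu\ge7.4$.} Choose $z^+$ so that $p(z^+)$ is $\mathrm{Beta}(12,5)$. Its density is $\frac{21840}{2^{16}}e^{7z}\cosh^{-17}z$. Write $\Lambda^\pm$ for the function of Lemma~\ref{lem:pade} with $Z=z^\pm$. The logarithmic moments of the beta distribution give
\begin{align*}
\bar z:=\textstyle\int z^+&=\tfrac12(\psi(12)-\psi(5))=0.4682720,\\
\Lambda^+(0)&=\bar z^2+\tfrac14(\psi'(12)+\psi'(5))=0.2963349,\\
\Lambda^+(1)&=2\psi(17)-\psi(12)-\psi(5)-2\ln2=0.2719530,\\
\textstyle\int z^+\tanh z^+&=(1+7\bar z)/17=0.2516414,\\
\textstyle\int\ln(z^+)'&=\ln\tfrac{2^{16}}{21840}-7\bar z+\tfrac{17}2\Lambda^+(1)=0.132553 .
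\end{align*}
The right side of \eqref{eq:pade} equals $\Lambda(0)-\frac{\chi_0(1+r)y}{1+ry}$, where $r=\chi_0/\chi_1-1$. Here $r=0.2004$ and $\chi_0(1+r)=0.029268$, so
\[
\Lambda^+(y)\le0.29634-\frac{0.02926\,y}{1+0.201y}.
\]

Take $z^-(s)=-M(1-s^{1/10})$ with $M=11\omega\bar z/(1-\omega)=1.10675$. Then $\int|z^-|^j=M^j/\binom{10+j}j$, and in particular the pair is balanced. Also $\int\ln(z^-)'=\ln(M/10)+0.9=-1.30116$, so $h=-1.04759$. By \eqref{eq:taylor}, for $0\le y\le3$,
\[
\Lambda^-(y)\le0.01856-0.000249y+0.0000103y^2\le0.01856-\frac{0.000249\,y}{1+0.201y}.
\]
Averaging the two bounds gives
\[
\Lambda(y)\le T(y):=0.06769-\frac{0.00537\,y}{1+0.201y}\qquad(0\le y\le3).
\]
This $T$ also has the required form, and
\[
\Omega(0)=-2.6928,\qquad\Omega(2.28)=-2.6901,\qquad 2h-2+\ln k_0=-2.6894 .
\]
The function $1/(yT(y))$ tends to infinity as $y\downarrow0$ and is below $7.4$ at $y=2.28$. Lemma~\ref{lem:scale} completes the proof.
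\end{IEEEproof}

\begin{thm}[Level-1 Inequality]\label{thm:level1}
Every Boolean function of mean $2^{-k}$, with $k\ge0$ real, satisfies
\[
w\le\begin{cases}k,&k\le k_0,\\ k_0e^{k/k_0-1},&k\ge k_0.\end{cases}
\]
For $k\le k_0$, equality holds only for indicators of subcubes.
\end{thm}
\begin{IEEEproof}
The idea is to bias the coordinates along the paths of Lemma~\ref{lem:pairs}. The probability of the set can grow by at most $1$ along the paths $z^+$, and by at most $a$ along the paths $z^-$. On the other hand, its rate of growth is bounded below in terms of $w$.

Replacing the two sections of $f$ in a coordinate by their minimum and maximum preserves $a$ and decreases no $m_i$. So we may assume that $f$ is increasing and nonconstant. After deleting irrelevant coordinates, every $m_i$ is positive. Fix $\epsilon\ge0$ and put $\tilde a=2^{-\epsilon}a$ and $\tilde w=w+\epsilon$. Define
\[
F(z_0,z_1,\dots,z_n)=p(z_0)^\epsilon\;\E\Big[f(\bX)\prod_{j=1}^n\frac{e^{z_jX_j}}{\cosh z_j}\Big].
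\]
The expectation is the probability that $f=1$ when coordinate $j$ equals $1$ with probability $p(z_j)$. Thus $F$ takes values in $[0,1]$, it is nondecreasing in each variable, and $F(0)=\tilde a$. If $\epsilon=0$, the index $0$ is omitted below.

For $i\ge1$, the Margulis--Russo formula reads
\[
\partial_iF=p(z_0)^\epsilon\,\frac{am_i}{\cosh^2z_i}\;\E\Big[\prod_{j\ne i}\frac{e^{z_jX_j}}{\cosh z_j}\,\Big|\,i\text{ is pivotal for }f\Big].
\]
Also $\partial_0F=\epsilon F/(2p(z_0)\cosh^2z_0)$. Put $L_j=\ln\cosh z_j$ and $g_0=\ln(2p(z_0))$. Apply Jensen's inequality conditionally on $i$ being pivotal, or on $f=1$ in the case of $\partial_0F$. This gives
\begin{align*}
\ln\partial_iF&\ge\ln(\tilde am_i)+\epsilon g_0-2L_i+\sum_{j\ge1,\,j\ne i}(b_{ij}z_j-L_j),\\
\ln\partial_0F&\ge\ln(\tilde a\epsilon)+(\epsilon-1)g_0-2L_0+\sum_{j\ge1}(b_{0j}z_j-L_j).
\end{align*}
The numbers $b_{ij}\in[-1,1]$ are conditional means of $X_j$ under the uniform measure, so they do not depend on $z$.

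Let $\pi_0=\epsilon/\tilde w$, and for $j\ge1$ let $\pi_j=m_j^2/\tilde w$ and $\nu_j=1/\pi_j$. The $\pi_j$ sum to $1$. Move $z_j$ along the pair $\zeta^{(j)}$ that Lemma~\ref{lem:pairs} provides for $\nu_j$, and move $z_0$ along the subcube pair $\zeta_{\tilde w}$. The integral of $dF/ds$ is at most $1$ along the paths $z_j^+$, and at most $\tilde a$ along the paths $z_j^-$. Two more applications of Jensen's inequality give
\begin{equation}\label{eq:jensen}
(1-\omega)\ln\tilde a\ge\cE\ln\frac{dF}{ds}\ge\sum_{i\ge0}\pi_i\,\cE\ln\frac{z_i'\,\partial_iF}{\pi_i}.
\end{equation}

Insert the lower bounds on $\partial_iF$, set aside the common term $\ln\tilde a$, and collect the other terms by coordinate. For $j\ge1$:
\begin{itemize}
\item the coefficient of $L_j$ is $-(1+\pi_j)=-\pi_j(\nu_j+1)$;
\item the coefficient of $z_j$ is a constant of absolute value at most $1-\pi_j=\pi_j(\nu_j-1)$;
\item $\ln(m_j/\pi_j)=\frac12\ln\tilde w+\frac12\ln\nu_j$.
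\end{itemize}
So coordinate $j$ contributes at least $\pi_j\big(\frac12\ln\tilde w+\cJ_{\nu_j}(\zeta^{(j)})\big)$.

For coordinate $0$, the coefficient of $g_0$ is $\epsilon-\pi_0=\pi_0(\tilde w-1)$, and $\epsilon/\pi_0=\tilde w$. By \eqref{eq:cube} it contributes $\pi_0\omega\tilde w\ln2$, which is at least $\pi_0(\frac12\ln\tilde w+\cJ_*)$ by \eqref{eq:Jstar}.

Hence \eqref{eq:jensen} yields $-\omega\ln\tilde a\ge\frac12\ln\tilde w+\cJ_*$, that is,
\[
w+\epsilon\le k_0e^{(k+\epsilon)/k_0-1}.
\]
Taking $\epsilon=\max\{k_0-k,0\}$ proves the bound.

If $w=k\le k_0$, then $\tilde w=k_0$, and Lemma~\ref{lem:pairs} forces $\nu_j=k_0$, that is, $m_j=1$, for every remaining coordinate. The initial sorting then changed no $m_i$. So exactly $k$ coordinates are constant on the original set, and it is a subcube.
\end{IEEEproof}

\begin{cor}\label{cor:dist}
If $A\subseteq\{-1,1\}^n$ and $|A|\ge2^{n-4}$, then $D(A)\ge\frac12\log_2|A|$, with equality if and only if $A$ is a subcube.
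\end{cor}

For smaller densities we need Theorem~\ref{thm:level1} in the following form.

\begin{lem}\label{lem:small}
Let $u=16a\in(0,1]$ and $v=1-u$. Then $uw\le L:=4u+\lambda\big(v-\frac5{12}v^2\big)$.
\end{lem}
\begin{IEEEproof}
With $t=\ln(1/u)$ we have $k=4+\lambda t$ and
\[
L/u=k+\lambda\big[\sinh t-t+\tfrac16(\cosh t-1)\big].
\]
This settles the case $k\le k_0$. Otherwise put $\tau=(k-k_0)/\lambda$ and $\gamma=2\omega<0.354$. Then $t\ge\tau+0.05$ and
\[
w\le k_0e^{\gamma\tau}=k+\lambda\sum_{j\ge2}\frac{\gamma^{j-1}\tau^j}{j!}.
\]
The terms of order $j\ge4$ compare one by one, since $\gamma^{j-1}<1/6$. For orders $2$ and $3$,
\[
\frac{t^2}{12}+\frac{t^3}6-\frac{\gamma\tau^2}2-\frac{\gamma^2\tau^3}6\ge\tau\,(0.145\tau^2-0.069\tau+0.009)\ge0,
\]
because the last quadratic has negative discriminant.
\end{IEEEproof}

\section{Non-Interactive Simulation}\label{sec:nis}

\subsection{The Maximum Probability}

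Put $\beta=1-\log_2(1+\rho)\in[0,1]$ and $\xi=1-\beta$. Define
\[
H(u)=\begin{cases}u^\beta,&u\ge1,\\
1-\beta(1-u)-\frac5{12}\beta\xi(1-u)^2,&0\le u\le1,\end{cases}
\qquad
\Psi_\rho(a)=16^{-\beta}a\,H(16a).
\]
Thus $\Psi_\rho(a)=a^{2-\log_2(1+\rho)}$ for $a\ge1/16$.

\begin{thm}[Upper Bound on $q$]\label{thm:main}
For all $a,b,\rho\in[0,1]$,
\[
\overline\Theta(a,b)\le\sqrt{\Psi_\rho(a)\Psi_\rho(b)} .
\]
If $a,b\ge1/16$ and $0<\rho<1$, then Boolean functions $f,g$ attain this bound if and only if $f=g$ is the indicator of a subcube.
\end{thm}
\begin{IEEEproof}
By \eqref{eq:CS} and continuity, it suffices to prove $N_\rho(f)\le\Psi_\rho(a)$ for Boolean $f$ of mean $a>0$ and for $0<\rho<1$. We first reduce this to an inequality for the level-1 coefficients, and then verify that inequality using Section~\ref{sec:level1}.

\emph{Step 1: Reduction.} Write $\Delta_t\varphi(u)=\frac12[\varphi(u+t)+\varphi(u-t)]-\varphi(u)$. Steps 2 and 3 will show that every such $f$ satisfies
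\begin{equation}\label{eq:super}
\sum_i\Delta_{am_i}\Psi_\rho(a)\le(1-\rho)\,\partial_\rho\Psi_\rho(a).
\end{equation}
Assume this, and argue by induction on $n$. The case $n=0$ holds because $\Psi_\rho(0)=0$ and $\Psi_\rho(1)=1$.

The restrictions $f_{i,\pm}$ of $f$ to $x_i=\pm1$ have means $a\pm\hat f_{\{i\}}$ and Fourier coefficients $\hat f_S\pm\hat f_{S\cup\{i\}}$. Hence
\[
\sum_{i=1}^n\frac{N_\rho(f_{i,+})+N_\rho(f_{i,-})}2=nN_\rho(f)+(1-\rho)\,\partial_\rho N_\rho(f).
\]
By the induction hypothesis and \eqref{eq:super}, the left side is at most $n\Psi_\rho(a)+(1-\rho)\partial_\rho\Psi_\rho(a)$. Therefore
\[
(1-\rho)^{-n}\big(N_\rho(f)-\Psi_\rho(a)\big)
\]
is nonincreasing in $\rho$. It vanishes at $\rho=0$, since $\Psi_0(a)=a^2$. This proves the bound.

Suppose that $a\ge1/16$ and that equality holds at some $\rho\in(0,1)$. Then it holds on all of $[0,\rho]$, and differentiating at $0$ gives $w=k$. By Theorem~\ref{thm:level1}, $f$ is the indicator of a subcube. Equality in \eqref{eq:CS} forces $g=f$. The converse is clear.

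To prove \eqref{eq:super}, put
\[
u=16a,\qquad G(y)=yH(y),\qquad c=\tfrac5{12},\qquad \kappa=\frac{1-\rho}{1+\rho}=2^\beta-1 .
\]
Since $(1-\rho)\partial_\rho=-\lambda\kappa\,\partial_\beta$, inequality \eqref{eq:super} is equivalent to
\begin{equation}\label{eq:goal}
\sum_i\Delta_{um_i}G(u)\le\kappa uR,\qquad R:=4H(u)-\lambda\,\partial_\beta H(u).
\end{equation}
The function $K:=\kappa/\beta=\ln2\int_0^12^{\beta t}dt$ has positive third derivative in $\beta$. It thus lies above its quadratic interpolant at the nodes $0,1,1$, which is $1-(2\ln2-1)\xi+(3\ln2-2)\xi^2$. So
\begin{equation}\label{eq:K}
K\ge1-0.3863\,\xi+0.079\,\xi^2,\qquad\ln2\le K\le1 .
\end{equation}

\emph{Step 2: The case $u\ge1$.} Here $R=ku^\beta$. Let $d_0=\beta-\kappa$, so that $0\le d_0\le c\beta\xi$ by \eqref{eq:K}. The quadratic
\[
Q(y)=1-\beta(1-y)-d_0(1-y)^2
\]
interpolates $y^\beta$ at the nodes $1,1,2$. As $y^\beta$ has positive third derivative, $Q(y)\ge y^\beta$ on $(0,2]$.

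On $(0,1]$ we have $H\le Q$. Moreover $Q(y)/y^\beta$ is nonincreasing there, because
\[
yQ'(y)-\beta Q(y)=(2d_0-\beta\xi)(1-y)-(2-\beta)d_0(1-y)^2\le0 .
\]
Treating $uy\ge1$ and $uy<1$ separately, we obtain $H(uy)\le u^\beta Q(y)$ for $0<y\le2$, with equality at $y=1$.

The cubic $yQ(y)$ has second derivative $2\kappa$ at $y=1$. Hence $\Delta_{um}G(u)\le\kappa m^2u^{1+\beta}$ for $0\le m\le1$. Summing over $i$ and using $w\le k$ from Theorem~\ref{thm:level1} gives \eqref{eq:goal}.

\emph{Step 3: The case $u<1$.} Let $v$ and $L$ be as in Lemma~\ref{lem:small}. Then
\begin{equation}\label{eq:HR}
H(u)=u+\xi v(1-c\beta v),\qquad R=L+\xi v\big[4(1-c\beta v)+2c\lambda v\big].
\end{equation}
Let $C$ be the cubic that agrees with $G$ on $[0,1]$. For $y>1$,
\[
G(y)-C(y)=y(y-1)^2\varrho(y),\qquad\varrho(y):=c\beta\xi+\frac{y^\beta-1-\beta(y-1)}{(y-1)^2}.
\]
The function $\varrho$ is increasing, again because $y^\beta$ has positive third derivative. For $0<t\le u$,
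\[
\frac{\Delta_tG(u)}{t^2}=\frac{C''(u)}2+\frac{u+t}2\Big(1-\frac vt\Big)_+^2\varrho(u+t),
\]
where the last term is zero if $t\le v$. The positive part of that term is nondecreasing in $t$. So the left side is at most the larger of
\[
\tfrac12C''(u)=\beta(1-c\xi+3c\xi v)\qquad\text{and}\qquad\frac{\Delta_uG(u)}{u^2}=\frac{H(2u)-H(u)}u,
\]
and the two are equal when $u\le1/2$. Since $\sum_i(um_i)^2\le uL$, inequality \eqref{eq:goal} follows from
\begin{align}
L\,(1-c\xi+3c\xi v)&\le KR&&(0<u<1),\label{eq:a}\\
L\,\big(H(2u)-H(u)\big)&\le\kappa uR&&(\tfrac12\le u<1).\label{eq:b}
\end{align}

To prove \eqref{eq:a}, subtract $KL$ from both sides and divide by $\xi$. Put $\eta=0.03+0.079\xi$. By \eqref{eq:K} and \eqref{eq:HR}, it suffices to show
\[
L\,(1.25v-\eta)\le Kv\big[4+(\tfrac53\xi-0.465)v\big].
\]
This is trivial if $1.25v\le\eta$. Otherwise we use $L\le4-2.55v$, and it suffices to show $a_2v^2-a_1v+4\eta\ge0$, where
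\begin{align*}
a_2&=3.1875+K(\tfrac53\xi-0.465)\ge2.72+1.15\xi,\\
0<a_1&=5+2.55\eta-4K\le1.08+1.75\xi-0.316\xi^2 .
\end{align*}
Now $a_1^2\le1.17+3.78\xi+2.38\xi^2-\xi^3$, and therefore
\[
16\eta a_2-a_1^2\ge0.13+\xi(\xi^2-0.93\xi+0.21)>0 .
\]
The discriminant is negative, which proves \eqref{eq:a}.

To prove \eqref{eq:b}, let $E=H(u)-u^\beta$. The binomial series gives $E\ge\beta\xi v^2(1+2v)/12$. We also have $\beta(1+\kappa)/\kappa=\beta/(1-2^{-\beta})\ge\lambda$. As $H(2u)=(1+\kappa)u^\beta$, it follows that
\[
\frac{H(2u)-H(u)}\kappa=H(u)-\frac{1+\kappa}\kappa E\le H(u)-\lambda\xi v^2\,\frac{1+2v}{12}.
\]
On the other hand, \eqref{eq:HR} gives
\[
LH(u)-uR=\lambda\xi v^2\big[(1-cv)(1-c\beta v)-2cu\big]\le\lambda\xi v^2\,\frac{2+5v}{12}.
\]
For $v\le1/2$ we have $L\ge5/2$, so $2+5v\le L(1+2v)$. This proves \eqref{eq:b} and the theorem.
\end{IEEEproof}

\begin{cor}\label{cor:class}
Let $k$ be a positive integer. The identity $\overline\Theta(2^{-k},2^{-k})=(\frac{1+\rho}4)^k$ holds for all $\rho\in[0,1]$ if and only if $k\le4$.
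\end{cor}
\begin{IEEEproof}
For $k\le4$ this is Theorem~\ref{thm:main}. For $k=5$ we use a known example, recalled in \cite{FH}. In dimension $19$ there are $16664$ points with at most five negative coordinates. Delete $280$ of those having exactly five. The remaining $2^{14}$ points have total coordinate sum $19\binom{18}5-9\cdot280=160272$. Hence their indicator $f$ satisfies
\[
w\ge\frac1{19}\Big(\frac{160272}{2^{14}}\Big)^2>5.03 .
\]
So $N_\rho(f)=4^{-5}(1+w\rho+O(\rho^2))$ exceeds $(\frac{1+\rho}4)^5$ for small $\rho>0$. For $k>5$, take the product of this set with a subcube of codimension $k-5$.
\end{IEEEproof}

\subsection{The Minimum Probability}

\begin{thm}[Lower Bound on $q$]\label{thm:rev}
For $0\le\rho\le1/10$ we have $\underline\Theta(\frac14,\frac14)=(\frac{1-\rho}4)^2$. For $41/42<\rho<1$ and every integer $k\ge2$, we have $\underline\Theta(2^{-k},2^{-k})<(\frac{1-\rho}4)^k$.
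\end{thm}
\begin{IEEEproof}
We begin with the second claim. In dimension $9$, let $A$ consist of $128$ of the $130$ points with at most three negative coordinates. Reaching $-A$ from $A$ takes at least three flips. So the pair $(A,-A)$ has
\[
q\le\frac14\binom93\Big(\frac{1-\rho}2\Big)^3<\Big(\frac{1-\rho}4\Big)^2\qquad\text{for }\frac{41}{42}<\rho<1 .
\]
Products with antipodal subcubes give the claim for $k>2$.

For the first claim, let $f,g$ have mean $1/4$. After replacing $g(\mathbf x)$ by $g(-\mathbf x)$,
\[
2q=N_{-\rho}(f)+N_{-\rho}(g)-N_{-\rho}(f-g).
\]
Put
\[
\delta_f=2-w(f),\qquad\eta_f=16\,\E[f(\bX)f(-\bX)],\qquad o_f=16\sum_{j\ge3\text{ odd}}W_j(f),
\]
and define $\delta_g,\eta_g,o_g$ likewise. For any function $\varphi$, the even Fourier weight minus the odd Fourier weight is $\E[\varphi(\bX)\varphi(-\bX)]$. With $\varphi=f$ this gives $\delta_f=o_f+\eta_f/2$.

With $\varphi=f-g$, the same difference is at most $(\eta_f+\eta_g)/16$. The odd weight of $f-g$ is at most $W_1(f-g)+(o_f+o_g)/8$. So its even weight is at most $W_1(f-g)+(\delta_f+\delta_g)/8$. Since $f-g$ has mean zero, we get $16N_{-\rho}(f-g)\le2\rho^2(\delta_f+\delta_g)$. Also
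\[
16N_{-\rho}(f)\ge1-2\rho+16\rho^2W_2(f)+(\rho-\rho^3)\delta_f,
\]
and the same holds for $g$. For $\rho\le1/10$ we have $\rho-2\rho^2-\rho^3\ge7.9\rho^2$. It therefore suffices to prove, with $\delta=\delta_f$, that
\begin{equation}\label{eq:W2}
16W_2(f)\ge1-7.9\,\delta .
\end{equation}
We may assume $\delta<1$ and, after changing signs of coordinates, $\hat f_{\{i\}}\ge0$ for all $i$. Let $Z=\sum_im_iX_i$.

Suppose first that $\delta\ge0.075$. Expanding $Z^2$ and applying the Cauchy--Schwarz inequality gives
\[
w^2\le\E[Z^2\mid f=1]\le w+w\sqrt{32W_2(f)} .
\]
Thus $16W_2(f)\ge\frac12(1-\delta)^2\ge\frac12-\delta$, which implies \eqref{eq:W2}.

Now suppose that $\delta<0.075$. As in \cite{FH}, we use a product of cosines. The function $f(\bX)-f(-\bX)$ is integer-valued, its linear part is $Z/2$, and its squared $L^2$ distance from $Z/2$ is $o_f/4\le\delta/4$. Hence
\[
\prod_i\cos(\pi m_i)=\E\cos(\pi Z)\ge1-\frac{\pi^2\delta}2 .
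\]
Let $d_i=\min\{m_i,1-m_i\}$. From $|\cos(\pi m_i)|\le e^{-\pi^2d_i^2/2}$ we obtain
\[
\sum_id_i^2\le-\frac2{\pi^2}\ln\Big(1-\frac{\pi^2\delta}2\Big)\le1.3\,\delta<0.1 .
\]
If three of the $m_i$ exceeded $1/2$, then $w\le2$ would force $\sum_id_i^2\ge(\sqrt3-\sqrt2)^2>0.1$. So at most two do. The two largest, say $m_1$ and $m_2$, therefore satisfy
\[
m_1+m_2\ge m_1^2+m_2^2\ge2-2.3\,\delta .
\]
Since $(1-x_1)(1-x_2)\ge0$, we have $4\hat f_{\{1,2\}}\ge m_1+m_2-1\ge1-2.3\delta$. Hence $16W_2(f)\ge1-4.6\delta$, and \eqref{eq:W2} follows.
\end{IEEEproof}

\subsection{Comparisons to Other Bounds}

The upper bound of Yu and Tan that is sharp at density $1/4$ is $\sqrt{\theta^+(a)\theta^+(b)}$, where
\[
\theta^+(t)=t^2+\frac t2\rho+\Big(\frac t2-t^2\Big)\rho^2 .
\]
For $0<\rho<1$, the function $\Psi_\rho(t)/t$ is strictly concave. It agrees with the affine function $\theta^+(t)/t$ at $t=1/4$ and $t=1/2$. Thus $\Psi_\rho<\theta^+$ on $(0,1/4)$, while $\theta^+$ is smaller on $(1/4,1/2)$. By \eqref{eq:CS}, one may use the smaller of the two for each party.

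Hypercontractivity gives $N_\rho(f)\le a^{2/(1+\rho)}$ \cite{OD}. For $a\ge1/16$, Theorem~\ref{thm:main} raises the exponent to $2-\log_2(1+\rho)$, which dictators show to be the best possible. For fixed $0<\rho<1$ and sufficiently small $a$, the hypercontractive bound is the stronger one.

\section{Concluding Remarks}\label{sec:conc}

Corollary~\ref{cor:class} and Theorem~\ref{thm:rev} identify the codimensions at which subcubes are extremal for all correlations: $k\le4$ for the maximum, and only $k=1$ for the minimum. We have not determined $\overline\Theta(2^{-k},2^{-k})$ for $k\ge5$, or $\underline\Theta(\frac14,\frac14)$ for $1/10<\rho<1$. The constants $1/10$ and $41/42$ have not been optimized. Fang and Huang \cite{FH} proposed to reach density $1/16$ through a conjectured inequality for Rademacher sums. Our proof of Corollary~\ref{cor:dist} takes a different route and does not establish that inequality.

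\end{document}
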